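\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{Step #1.}}}

\begin{document}

\title{\textbf{Stable Periodic Solutions of the Forced Pendulum and of Analytic Twist Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that, if $aT^2$ is below an absolute constant, the equation $\ddot x+a\sin x=f(t)$ has a Lyapunov stable $T$-periodic solution for every $T$-periodic forcing of zero mean, unless its $T$-periodic solutions form a continuum. A stable solution was known to exist for almost every forcing. The proof rests on a criterion for analytic twist maps which needs no condition on resonances or on Birkhoff coefficients. We also deduce that every small analytic exact perturbation of an integrable twist map is integrable or has a stable periodic orbit.
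\end{abstract}

\section{Introduction and main results}

This paper deals with the stability of the periodic solutions of the forced pendulum
\begin{equation}\label{pend}
\ddot x+a\sin x=f(t).
\end{equation}
Here $a>0$, and $f$ is continuous, $T$-periodic and of zero mean. Stability is always meant in the sense of Lyapunov, and solutions which differ by a multiple of $2\pi$ are identified.

By the work of Hamel \cite{Ha} and Mawhin-Willem \cite{MW} there are always two $T$-periodic solutions; see the survey \cite{Maw}. It is harder to know whether one of them is stable, because the linearized equation cannot guarantee it. N\'u\~nez \cite{Nu} and Lei-Li-Yan-Zhang \cite{LLYZ} found a stable solution under explicit bounds on $f$, by estimating the first Birkhoff coefficient.

For forcings of arbitrary size the best result we know is due to Ortega \cite{O1}: if $aT^2\le\pi^2$, there is a stable $T$-periodic solution for almost every $f$, in the sense of prevalence. He later showed \cite{O2} that for $aT^2>4\pi^2/9$ there are forcings with exactly two $T$-periodic solutions, both unstable. This leaves open whether forcings with finitely many periodic solutions, none of them stable, exist for all $a$. A small $a$ excludes the resonances of low order. But an elliptic solution can be unstable at a resonance of any order, and $f$ offers infinitely many parameters with which to cancel Birkhoff coefficients.

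Our first result answers this question in the negative. We use the following terminology.

\begin{definition}
The fixed points of a map of the cylinder in a given region satisfy the \emph{stability alternative} if one of the following holds:
\begin{itemize}
\item[(a)] they form a closed curve around the cylinder, and all of them are unstable;
\item[(b)] they are finitely many, at least one is stable, and the stable ones are exactly those of fixed point index $+1$.
\end{itemize}
\end{definition}

The $T$-periodic solutions with winding number $N\in\mathbb Z$, that is, those with $x(t+T)=x(t)+2\pi N$, are regarded as the fixed points of $(x(0),\dot x(0))\mapsto(x(T)-2\pi N,\dot x(T))$.

\begin{theorem}\label{Tpend}
There is an absolute constant $\beta_0>0$ such that, if $aT^2\le\beta_0$, then for every $f$ and every $N$ the $T$-periodic solutions of \eqref{pend} with winding number $N$ satisfy the stability alternative. For arbitrary $a$, $T$ and $f$ the same is true for all sufficiently large $|N|$.
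\end{theorem}

So for $aT^2\le\beta_0$ a stable $T$-periodic solution exists if and only if there is no continuum of $T$-periodic solutions. Case (a) occurs for $f=0$ and $N\neq0$. Whether it occurs for $N=0$ is the degeneracy problem (see \cite{Maw}), which we do not discuss. We do not determine the best $\beta_0$ either; by \cite{O2} it is at most $4\pi^2/9$.

Theorem \ref{Tpend} comes from a general fact on twist maps. A \emph{map of the cylinder} will be a real analytic map $F(x,y)=(x_1,y_1)$ with $\det DF=1$ and $F(x+2\pi,y)=F(x,y)+(2\pi,0)$. It is \emph{exact} if $y_1dx_1-y\,dx$ has a primitive which is periodic in $x$. For $\rho>0$ let $\mathcal T_\rho$ be the class of maps of the cylinder such that
\begin{itemize}
\item $F-\id$ is holomorphic and bounded by $1/\rho$ in the complex $\rho$-neighbourhood of $\R\times[-1,1]$;
\item $\partial x_1/\partial y\ge\rho$ on $\R\times[-1,1]$;
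\item $x_1(x,-1)<x<x_1(x,1)$ for all $x\in\R$.
\end{itemize}

\begin{theorem}\label{Tmap}
For every $\rho>0$ there is $\eps_0>0$ with the following property. Let $F\in\mathcal T_\rho$, and let $z\in\R\times[-1,1]$ be a fixed point with $\operatorname{tr}DF(z)>2\cos\eps_0$. Then $z$ is stable if and only if it is isolated and has index $+1$.
\end{theorem}

The necessity of the index condition is a theorem of Dancer-Ortega \cite{DO}, and the case of trace $2$ goes back to Sim\'o \cite{Si}. The new assertion is that \emph{every} elliptic fixed point with rotation angle $\eps<\eps_0$ is stable, with $\eps_0$ uniform in the class.

The idea is the following. At an unstable point a number of Birkhoff coefficients of order $1/\eps$ must vanish. By Neishtadt's averaging theorem and Abel's formula for the width of a potential well, this produces an analytic potential which is isochronous up to an exponentially small error. A length-area argument shows that the well of such a potential is very wide, too wide to fit in the cylinder.

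In particular, a broken resonant circle of an analytic integrable twist map always leaves a stable periodic orbit (Corollary \ref{Cres}). This familiar picture is usually justified under genericity assumptions; see Zehnder \cite{Ze} for the neighbourhood of an elliptic point. Having no such assumption, we can treat all resonances in turn and obtain our last result.

\begin{theorem}\label{Tint}
Let $F_\omega(x,y)=(x+\omega(y),y)$, where $\omega$ is real and holomorphic for $|y|<\rho$ and $\omega'(0)\ne0$. There are $r,\delta>0$ with the following property. Let $F$ be an exact map of the cylinder, holomorphic and $\delta$-close to $F_\omega$ on $\{|\im x|<\rho,\ |y|<\rho\}$. If $F$ has no stable periodic orbit, then it is integrable: $F\circ\Psi=\Psi\circ F_{\omega_\infty}$ on $\R\times(-r,r)$, for an analytic function $\omega_\infty$ and a map of the cylinder $\Psi$ close to the identity.
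\end{theorem}

Section 2 contains the proof of Theorem \ref{Tmap}. Theorems \ref{Tpend} and \ref{Tint} are deduced from it in Section 3. In Section 4 two examples show that neither the analyticity nor the periodicity in $x$ can be dropped.

\section{A stability criterion for analytic twist maps}

\subsection{Reduction to a function of one variable}

A holomorphic function is called real if it is real for real arguments. The letters $c,C$ denote positive constants which may change from line to line. We use the following known results.

\begin{itemize}
\item[(A)] (Birkhoff, Moser \cite[\S\S23, 34]{SM}.) Let an analytic area preserving map have a fixed point with multipliers $e^{\pm i\eps}$, where $0<(2K+2)\eps<2\pi$. In suitable analytic coordinates $u=u_1+iu_2$ it reads
\[
u\mapsto u\exp i\big(\eps+b_1|u|^2+\dots+b_K|u|^{2K}\big)+O(|u|^{2K+2}),
\]
and the point is stable if some $b_j\neq0$.

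\item[(B)] (Moser's small twist theorem \cite[\S\S32--34]{SM}.) Analytic maps with the intersection property which have the form $(\theta,I)\mapsto(\theta+\mu\alpha(I),I)+o(\mu)$ on a fixed complex neighbourhood of an annulus, with $\alpha'\ne0$, have an invariant curve around the annulus for small $\mu>0$.

\item[(C)] (Neishtadt \cite{Ne}; see \cite{BG}, and \cite[Theorem 5.1]{GV} for individual maps.) Let $D''\Subset D'\Subset D\subset\mathbb C^2$ be convex domains invariant under conjugation. There are $c,C$ such that, if $F$ is real, holomorphic and symplectic on $D$ and $|F-\id|\le\mu\le c$, then there is a real holomorphic Hamiltonian $H$ on $D'$, with $|\nabla H|\le C\mu$, whose time one map differs from $F$ by at most $e^{-c/\mu}$ on $D''$.

\item[(D)] (Dancer-Ortega \cite{DO}.) A stable isolated fixed point of an orientation preserving local homeomorphism of the plane has index $+1$.

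\item[(E)] (Two constants theorem \cite{Ah}.) Let $D\subset\mathbb C$ be a bounded domain, $S\subset D$ a segment and $D'\Subset D$. There is $\theta\in(0,1]$ such that $\sup_{D'}|u|\le(\sup_S|u|)^\theta$ for every holomorphic $u$ with $|u|\le1$ on $D$.
\end{itemize}
Let $u$ be holomorphic with $|u|\le1$ on the unit disc, and let $0<r\le1/2$. Applying (E) on the disc of radius $2r$, and then the three circles theorem, we get
\begin{equation}\label{three}
\log|u(\zeta)|\le\frac{c\,(1-|\zeta|)}{\log(1/r)}\,\log\sup_{[0,r]}|u|
\end{equation}
with an absolute constant $c$.

We begin by straightening the curve on which $x_1=x$. This curve is a classical tool. Its use to describe the fixed point set of an analytic twist map and to compute indices can be found in \cite[Section 2.2]{Mar}.

\begin{lemma}\label{Lnormal}
There are $\rho_1\in(0,1)$ and $C_0$, depending only on $\rho$, such that near the curve $\{x_1=x\}$ every $F\in\mathcal T_\rho$ is analytically conjugate to an area preserving map
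\begin{equation}\label{normal}
x_1=x+y+y^2A(x,y),\qquad y_1=y+\psi(x)+yB(x,y).
\end{equation}
The functions $A,B,\psi$ are real, $1$-periodic in $x$, holomorphic and bounded by $C_0$ for $|\im x|<10\rho_1$, $|y|<\rho_1$. If $F$ is exact, then $\psi$ vanishes identically or changes sign.
\end{lemma}

\begin{proof}
The equation $x_1(x,y)=x$ has a unique solution $y=\varphi(x)\in(-1,1)$. Put $\alpha(x)=\partial_yx_1(x,\varphi(x))$. By the implicit function theorem and Cauchy's estimates, $\varphi$ and $\alpha^{\pm1/2}$ are holomorphic and bounded in a strip, with width and bounds depending only on $\rho$. With $\Lambda=\int_0^{2\pi}\alpha^{-1/2}$, take as new variables
\[
\frac1\Lambda\int_0^x\alpha^{-1/2},\qquad \frac1\Lambda\,\alpha(x)^{1/2}\,(y-\varphi(x)).
\]
This change has constant Jacobian, is invertible over a strip of uniform width, and gives \eqref{normal}. The function $\psi$ has the sign of $y_1(x,\varphi(x))-\varphi(x)$, whose mean is zero if $F$ is exact.
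\end{proof}

The terms of order $0$ and $1$ in $y$ of the identity $\det DF=1$ give
\begin{equation}\label{Bid}
B(x,0)=\psi'(x),\qquad 2B_y(x,0)=\psi''(x)+2A(x,0)\psi'(x).
\end{equation}
The fixed points are the points $(x,0)$ with $\psi(x)=0$, and their trace is $2+\psi'(x)$. Near an isolated one, $F-\id$ is homotopic to $(y,\psi(x))$ with no further zeros. Hence the index is $+1$ exactly when $\psi$ passes from positive to negative values.

From now on we fix the rectangle
\[
Q=\{x\in\mathbb C:\ |\re x|<5,\ |\im x|<\rho_1\}
\]
and write $kQ$ for its dilates. The main work is in the next two lemmas; the first is used to prove the second. Recall that a potential $V=x^2/2+\dots$ is isochronous exactly when its well has width $2t$ at the level $t^2/2$ \cite[\S12]{LL}.

\begin{lemma}\label{Liso}
Let $\gamma>0$, and let $M$ be large enough, depending only on $\gamma$ and $\rho_1$. Let $V(x)=x^2/2+O(x^3)$ be real and holomorphic on $3Q$, with $|V|\le M$. Denote by $x_-(t)<0<x_+(t)$ the solutions of $V=t^2/2$ nearest to $0$, and suppose that
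\begin{equation}\label{width}
|x_+(t)-x_-(t)-2t|\le e^{-M^\gamma}\qquad\text{for }0<t\le M^{-5}.
\end{equation}
Then there is an interval $J\subset[-4,4]$, containing $0$ and of length at least $3$, on which $0\le V\le2$ and $xV'(x)\ge x^2/4$.
\end{lemma}

\begin{lemma}\label{Lwell}
Let $0<\gamma\le1/3$, and let $\eps>0$ be small enough, depending only on $\gamma,\rho_1,C_0$. Let $F$ be a real area preserving map of the form \eqref{normal}, not necessarily periodic, holomorphic on $9Q\times\{|y|<\rho_1\}$ with $|A|,|B|\le C_0$. Suppose that the origin is an unstable fixed point with multipliers $e^{\pm i\eps}$, and that $|\psi|\le\eps^{3\gamma}$ on $8Q$. Then, for $I=[0,1]$ or for $I=[-1,0]$,
\begin{itemize}
\item[(i)] $\psi$ does not vanish at the non-zero endpoint of $I$;
\item[(ii)] $\int_I|\psi|\le C\eps^2$, where $C$ depends only on $\gamma,\rho_1,C_0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Tmap}]
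We use the form \eqref{normal} and move the fixed point to the origin. If $\psi\equiv0$, then \eqref{Bid} gives $F=(x+y+O(y^2),y+O(y^3))$. The orbit of $(0,y)$, with $y>0$ small, then reaches $x\ge1/2$ in about $1/y$ steps, so the origin is unstable. If $\psi\not\equiv0$ the origin is isolated, and by (D) it can only be stable if its index is $+1$. Assume from now on that it is isolated and has index $+1$.

Suppose first that $\psi'(0)=0$. This is the case treated in \cite{Si}, and we recall the argument. We have $\psi=-kx^m+\dots$ with $k>0$ and $m\ge3$ odd. Put $x=rX$, $y=r\mu Y$ and $\mu=r^{(m-1)/2}$. By \eqref{Bid} the map becomes $\id+\mu(Y,-kX^m)+O(\mu r)$ on bounded complex sets. The frequency of $Y^2/2+kX^{m+1}/(m+1)$ is a positive power of the action, up to a constant factor, and the intersection property follows from the preservation of area. So (B) gives an invariant curve around the origin for every small $r$, and the origin is stable.

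There remains the case $\psi'(0)=2\cos\eps-2$ with $0<\eps<\eps_0$. Suppose that the origin is unstable. For $0<\ell\le1$ the map $z\mapsto F(\ell z)/\ell$ has the form \eqref{normal}, with the same bound for $A$ and $B$, and with $\psi$ replaced by $\psi_\ell(x)=\psi(\ell x)/\ell$. Since $\psi(0)=0$, we have $|\psi_\ell|\le C$ on $9Q$. Applying (E) to the primitive of $\psi_\ell$, and then Cauchy's estimates, we find $\theta\in(0,1]$, depending only on $\rho_1$, such that for both choices of $I$
\begin{equation}\label{spread}
\int_I|\psi_\ell|\le C\eps^2\quad\Longrightarrow\quad n(\ell):=\sup_{8Q}|\psi_\ell|\le C'\eps^{2\theta}.
\end{equation}
We use Lemma \ref{Lwell} with $\gamma=\theta/3$. If $n(1)\le\eps^\theta$, conclusion (i) contradicts $\psi(\pm1)=\psi(0)=0$. So $n(1)>\eps^\theta$. The function $n$ is continuous, and its limit at $\ell=0$ is $O(\eps^2)$. Hence $n(\ell)=\eps^\theta$ for some $\ell$. For this $\ell$, conclusion (ii) and \eqref{spread} give $\eps^\theta\le C'\eps^{2\theta}$. This is false if $\eps_0$ is small in terms of $\rho$.
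\end{proof}

\subsection{Almost isochronous potentials}

\begin{proof}[Proof of Lemma \ref{Liso}]
The first three derivatives of $V$ are $O(M)$ on $2Q$. The function $X(x)=x\sqrt{2V(x)/x^2}$ is holomorphic for $|x|\le c/M$, with $X'=1+O(M|x|)$. Put
\[
E_\pm(x)=V(x\pm2X(x))-V(x).
\]
Then
\begin{equation}\label{Epm}
E_+=4x^2+O(M|x|^3),\qquad E_-=O(M|x|^3),
\end{equation}
and \eqref{width}, with $t=X(x)$, gives $|E_-|\le CMe^{-M^\gamma}$ on $[0,M^{-5}/2]$.

Continue $X=\sqrt{2V}$ along the positive axis, up to the first point $b$ at which $X=2$ or $X'=1/2$. Since $X\ge x/2$ until then, $b$ exists and $c/M\le b\le4$. Our aim is to show that $E_-$ remains very small on $[0,b]$.

\step1 \emph{A single valued function which is small on a large set.}
Let $Q^*=\{z^2:z\in Q\}$, and let $\Omega$ be the component containing $0$ of $\{x\in Q:8V(x)\in Q^*\}$. As $Q^*$ is star-shaped, the argument principle shows that $\Omega$ is simply connected. It contains the discs $D(x_0,c/M)$ with $x_0\in[0,b]$. The functions
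\[
\Pi=E_+E_-,\qquad \Sigma=E_++E_-
\]
do not depend on the sign of the root $X$. So they are holomorphic on $\Omega$, where $|\Pi|\le4M^2$ and $|\Sigma|\le4M$.

Let $g$ be the conformal map of the unit disc onto $\Omega$ with $g(0)=0$ and $g'(0)>0$. By symmetry it is real, and $|g(\zeta)|\le6|\zeta|$ by the Schwarz lemma. Put
\[
\tau=M^{-\gamma/4},\qquad m=M^{2\gamma/3},\qquad \Omega_\tau=g(\{|\zeta|<1-\tau\}).
\]
Inequality \eqref{three}, with $u=\Pi\circ g/4M^2$ and $r=M^{-5}/12$, gives
\begin{equation}\label{Pismall}
|\Pi|\le e^{-2m}\qquad\text{on }\Omega_\tau.
\end{equation}

\step2 \emph{Let $\mathcal A(S)=\iint_S(1+64|V'|^2)$. Then $\mathcal A(\Omega)\le C\log M$ and $\mathcal A(\Omega_\tau)\le C$.}

For the first bound, integrate $\Delta\log(1+|V|^2)=4|V'|^2/(1+|V|^2)^2$ against a cut-off function equal to $1$ on $Q$, and use that $|V|\le5$ on $\Omega$.

For the second, let $G(x,w)=8V(x)-(x-w)^2$, and let $\Gamma$ be the set of pairs $(x,w)$ such that
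\[
x\in\Omega_\tau,\quad |V'(x)|\ge6,\quad G(x,w)=0,\quad |V(w)-V(x)|\le e^{-m}.
\]
By \eqref{Pismall}, every $x\in\Omega_\tau$ with $|V'(x)|\ge6$ occurs in such a pair. On $\Gamma$ we have $w\in2Q$, $|G_w|\le12$ and $|G_x|\ge6|V'(x)|$. So near its points the curve $G=0$ is a graph over $w$, with $|dx/dw|\le2/|V'(x)|$ on $\Gamma$.

Each $w$ occurs in at most two pairs. Indeed $|(x-w)^2-8V(w)|\le8e^{-m}$, so $x$ lies in one of two discs of radius $3e^{-m/2}$ determined by $w$. On the other hand $|G_x|\ge1$ on $\Gamma$ and $|G_{xx}|\le CM$, so two pairs with the same $w$ have their first coordinates at distance at least $c/M$. Changing variables from $x$ to $w$ we conclude that
\[
\iint_{\Omega_\tau\cap\{|V'|\ge6\}}|V'|^2\le8\operatorname{area}(2Q).
\]

\step3 \emph{We have $[0,b]=g([0,\zeta_b])$ with $\zeta_b\le1-\sqrt\tau$.}

The map $\Phi=(g,8V\circ g)$ from the unit disc to $Q\times Q^*$ is proper. It sends $[0,\zeta_b]$ into $[0,4]\times[0,16]$, which is at a distance $c>0$ from the boundary of $Q\times Q^*$. Suppose that $\zeta_b>1-\sqrt\tau$. For $\sqrt\tau<t<1/2$ the arc $\{|\zeta-1|=t,\ |\zeta|<1\}$ meets $[0,\zeta_b]$, so its image under $\Phi$ has length at least $c$.

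The part of this arc in $\{|\zeta|<1-\tau\}$ has length at most $\pi t$, and the rest has length at most $3\tau$. Let $e_1(t)$ and $e_2(t)$ be the integrals of $|\Phi'|^2$ over these two parts. By the Cauchy-Schwarz inequality, $c^2\le2\pi t\,e_1(t)+6\tau e_2(t)$. Dividing by $t$ and integrating,
\[
c^2\log\frac1{2\sqrt\tau}\le2\pi\mathcal A(\Omega_\tau)+6\sqrt\tau\,\mathcal A(\Omega)\le C.
\]
This is false for large $M$.

\step4 \emph{The small factor of $\Pi$ is $E_-$ all along $[0,b]$.}

Let $r=M^{-5}$, and let $\mathcal N$ be the $3r$-neighbourhood of $[0,b]$. A point within $M^{-2}$ of some $x_0\in[0,b]$ is at hyperbolic distance $o(1)$ from $x_0$ in $\Omega$. So $\mathcal N\subset\Omega_\tau$ by Step 3. The only zero of $V$ in $\mathcal N$ is the double zero at $0$. This is clear for $|x|\le c/M$, and further on it follows from $V(x_0)\ge x_0^2/8$ and $|V'|\le CM$. Hence $X$ and $E_\pm$ are holomorphic in $\mathcal N$.

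Fix $x_0\in[0,b]$, and uniformize $\Omega$ so that $x_0$ corresponds to $0$. By Step 3 the point $M^{-2}$ corresponds to some $\zeta$ with $|\zeta|\le1-\tau$. By \eqref{Epm} we have $|\Sigma(M^{-2})|\ge M^{-4}$. So \eqref{three}, applied to $\Sigma/4M$ on the segment $[0,r/12]$, gives
\begin{equation}\label{Sigmabig}
\sup_{D(x_0,r)}|\Sigma|\ge\exp(-C\tau^{-1}\log^2M)\ge\exp(-\sqrt m).
\end{equation}

Let $\lambda_\pm(x_0)$ be the average of $\log|E_\pm/2M|$ over $D(x_0,r)$. We may suppose $E_-\not\equiv0$, and then both averages are continuous in $x_0$. The function $\log|E_\pm/2M|$ is subharmonic and non-positive. Averaging it over $D(x,2r)\supset D(x_0,r)$ we obtain
\begin{equation}\label{submean}
|E_\pm(x)|\le2Me^{\lambda_\pm(x_0)/4}\qquad\text{for }x\in D(x_0,r).
\end{equation}
The closed sets $\{\lambda_+\le-m\}$ and $\{\lambda_-\le-m\}$ cover $[0,b]$ by \eqref{Pismall}. They are disjoint by \eqref{Sigmabig} and \eqref{submean}. The first one does not contain $0$, by \eqref{Epm} and \eqref{submean}. Therefore $\lambda_-\le-m$ on all of $[0,b]$, and
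\begin{equation}\label{Esmall}
|E_-|+|E_-'|\le e^{-m/5}\qquad\text{on }[0,b].
\end{equation}

\step5 \emph{Conclusion.}
We have $E_-'=V'(x-2X)(1-2X')-XX'$. If $X'(b)=1/2$, then $|E_-'(b)|=X(b)/2\ge c/M$, against \eqref{Esmall}. So $X(b)=2$. The same argument for $V(-x)$ gives $b'\in[-4,0)$ with $X(b')=-2$ and $X'\ge1/2$ on $[b',0]$. On $J=[b',b]$ we have $0\le V\le2$ and $xV'=xXX'\ge x^2/4$.

Suppose finally that $b-b'<3$. On $[0,b]$ the function $x-2X(x)$ goes from $0$ to $b-4<b'$, so it equals $b'$ at some $x$. There \eqref{Esmall} gives $V(x)=V(b')+o(1)=2+o(1)$. Hence $b-b'\ge x-b'=2X(x)=4+o(1)$, a contradiction.
\end{proof}

\subsection{From an unstable point to a potential}

\begin{proof}[Proof of Lemma \ref{Lwell}]
Put $\mu=\eps^\gamma$, $K=\lfloor\mu^{-1/2}\rfloor$ and $y=\mu Y$. We write $z=(x,Y)$, keep the name $F$ for the map in these variables, and let $\mathcal D=Q\times\{|Y|<1\}$.

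\step1 \emph{An interpolating flow.}
Since $|\psi|\le\mu^3$ on $8Q$, \eqref{Bid} gives $B(x,\mu Y)=O(\mu^2)$ on $7\mathcal D$. Hence
\[
F=\id+\mu(Y,0)+O(\mu^2)\qquad\text{on }7\mathcal D.
\]
By (C) there is a Hamiltonian $H=\mu h$ on $6\mathcal D$, with $|\nabla h|\le C$, whose time one map $G$ satisfies $|F-G|\le\eta:=e^{-c/\mu}$ on $5\mathcal D$. Note that $\eta\le\eps^{8K}$. The vector field of $H$ has Lipschitz constant $O(\mu)$ near $5\mathcal D$, so on $5\mathcal D$
\begin{equation}\label{disp}
\tfrac12\mu|\nabla h(z)|-\eta\le|F(z)-z|\le2\mu|\nabla h(z)|+\eta.
\end{equation}
In particular $|\nabla H(0)|\le2\eta$. Subtracting the affine part of $H$ at $0$ and decreasing $c$, we may assume that $H(0)=0$ and $\nabla H(0)=0$. Comparing $G$ with $F$ we get $h=Y^2/2+O(\mu)$ on $5\mathcal D$.

\step2 \emph{The small orbits of $H$.}
Let $L$ be the linear part at $0$ of the vector field of $H$. It has zero trace and norm $O(\mu)$, and $2\cos\sqrt{\det L}=\operatorname{tr}DG(0)=2\cos\eps+O(\eta)$. So $\det L=\omega_0^2$ with $\omega_0=\eps+O(\eta/\eps)$. The first component of $Lz$ is $(Lz)_1=\mu(Y+O(\mu|z|))$. The linear form
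\[
\zeta(z)=x-i(Lz)_1/\omega_0
\]
satisfies $\zeta(Lz)=i\omega_0\zeta(z)$ and $|\zeta(z)|\le|z|/\eps$, and also $|\zeta(z)|\ge c|z|$ for real $z$.

Consider a real orbit of $H$ with $0<|z(0)|\le\eps^8$. As long as $|\zeta|\le2\eps^7$ we have $\dot\zeta=i\omega_0\zeta\,(1+O(\eps^5))$. Therefore
\begin{equation}\label{circle}
\zeta(t)=\zeta(0)e^{i\omega_0t}(1+O(\eps^5))\qquad\text{for }0\le t\le10/\eps.
\end{equation}
The Hessian of $H$ at $0$ has both eigenvalues at least $\omega_0^2$, so $H$ is strictly convex for $|z|\le C\eps^7$. Thus the orbit closes after one turn. Its period is $2\pi/\omega$, with $\omega=\omega_0(1+O(\eps^5))$.

\step3 \emph{For each of these orbits, $|\omega-\eps|\le\eps^{3K}$.}
Let
\[
P(\lambda)=\prod_{k=-K}^{K}(\lambda-e^{ik\eps})=\sum_{j=0}^{2K+1}p_j\lambda^j,\qquad R_F=\sum_jp_j\,\zeta\circ F^j,
\]
and define $R_G$ in the same way. The origin is unstable, so by (A) the map $F$ is conjugate to the rotation by $\eps$ up to terms of order $K+1$. The rotation multiplies a monomial in $u,\bar u$ of degree at most $K$ by a root of $P$. Hence $R_F=O(|z|^{K+1})$.

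Since $K\mu$ is small, the iterates $F^j$ and $G^j$ with $j\le2K+1$ map $\mathcal D$ into $2\mathcal D$, and they differ by at most $CK\eta$. They fix the origin, and $\sum|p_j|\le2^{2K+1}$. The Schwarz lemma, applied to $R_F$ and to $R_G-R_F$, gives
\[
|R_G(z)|\le C4^K\eps^{-1}\big((C|z|)^K+K\eta\big)|z|\le\eps^{6K}|z|\qquad\text{for }|z|\le C\eps^7.
\]
Along our orbit $R_G$ equals $\sum p_j\zeta(t+j)$. Its Fourier coefficient at $e^{i\omega t}$ is $P(e^{i\omega})$ times that of $\zeta(t)$, and the latter is $\zeta(0)(1+o(1))$ by \eqref{circle}. Also $|z(t)|\le C|\zeta(0)|$. So $|P(e^{i\omega})|\le C\eps^{6K}$. The $2K$ factors of $P(e^{i\omega})$ with $k\neq1$ have modulus at least $\eps/2$, and the claim follows.

Put $\nu=\omega_0/\mu$. We have shown that, for the flow of $h$, the period of such an orbit of energy $E$ is
\begin{equation}\label{period}
\mathcal P(E)=\frac{2\pi}\nu\big(1+O(\eps^{2K})\big).
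\end{equation}

\step4 \emph{A potential with the same periods.}
For $x\in5Q$ let $Y_c(x)=O(\mu)$ be the critical point of $h(x,\cdot)$, and put $U(x)=h(x,Y_c(x))=O(\mu)$. We can write $h=U(x)+v^2/2$, with $v=Y+O(\mu)$ real and holomorphic. Then
\[
dx\wedge dY=w(x,v)\,dx\wedge dv,\qquad w=1+O(\mu)\ \text{ on }5Q\times\{|v|<1\},
\]
and $U(0)=U'(0)=0$, $U''(0)=\nu^2w(0,0)^2$. Define
\[
\Xi(x)=\int_0^x\frac1\pi\int_0^\pi w\Big(\xi,\sqrt{2U(x)-2U(\xi)}\,\cos\vartheta\Big)\,d\vartheta\,d\xi .
\]
The inner integral is an even function of the root. So $\Xi$ is real and holomorphic on $5Q$, with $\Xi=x+O(\mu)$, $\Xi(0)=0$ and $\Xi'(0)=w(0,0)$. It has a holomorphic inverse on $3Q$. The function
\[
V=\nu^{-2}\,U\circ\Xi^{-1}
\]
satisfies $V=x^2/2+O(x^3)$, and $|V|\le M:=\eps^{-2}$ on $3Q$.

Let $0<t\le M^{-5}$ and $E=\nu^2t^2/2$. The component of $\{h\le E\}$ around the origin lies in $\{|z|\le\eps^8\}$. It projects onto an interval $[\xi_-,\xi_+]$ with $U(\xi_\pm)=E$. We integrate $1/(\pi\sqrt{2(E-h)})$ over this component in two ways: first in the variables $(x,v)$, and then along the level curves of $h$. The result is Abel's formula
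\[
\Xi(\xi_+)-\Xi(\xi_-)=\frac1\pi\int_0^E\frac{\mathcal P(E')\,dE'}{\sqrt{2(E-E')}}.
\]
The left side is the width of the well of $V$ at the level $t^2/2$. By \eqref{period} the right side is $2t(1+O(\eps^{2K}))$. Since $K=\lfloor M^{\gamma/4}\rfloor$, condition \eqref{width} holds with the exponent $\gamma/5$.

\step5 \emph{Return to $\psi$.}
The interval $J$ of Lemma \ref{Liso} contains $[0,3/2]$ or $[-3/2,0]$. So $\Xi(I)\subset J$ for one of the two choices of $I$. Consequently $\int_I|U'|\le2\nu^2$, and $|U'(x_*)|\ge\nu^2/8$ at the non-zero endpoint $x_*$ of $I$.

If $\psi(x_*)=0$, then $(x_*,0)$ is fixed, and \eqref{disp} gives $|\nabla h(x_*,0)|\le2\eta/\mu$. Since $h_{YY}=1+O(\mu)$, both $Y_c(x_*)$ and $U'(x_*)$ are then $O(\eta/\mu)$. This contradicts $|U'(x_*)|\ge\nu^2/8$ and proves (i).

For $x\in I$ take $z=(x,Y_c(x))$ and $d=|F(z)-z|$. By \eqref{disp}, $d\le2\mu|U'(x)|+\eta$. The first component of $F(z)-z$ gives $|Y_c|\le2d/\mu$. The second is $\psi/\mu+Y_cB$, so $|\psi(x)|\le C\mu d$. Therefore $\int_I|\psi|\le C(\mu^2\nu^2+\eta)\le C\eps^2$, which is (ii).
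\end{proof}

\section{Applications to the pendulum and to nearly integrable maps}

Both applications use the following consequence of Theorem \ref{Tmap}. The \emph{shear} is the map $(x,y)\mapsto(x+y,y)$.

\begin{corollary}\label{Cres}
Let $\omega$ be real and holomorphic for $|y|<\rho$, with $\omega(0)=2\pi p/q$ for integers $p$ and $q\ge1$, and $\omega'(0)\neq0$. There are $r,\delta>0$ with the following property. If $F$ is exact, holomorphic and $\delta$-close to $F_\omega$ on $\{|\im x|<\rho,\ |y|<\rho\}$, then the fixed points of $F^q-(2\pi p,0)$ in $\{|y|\le r\}$ satisfy the stability alternative.
\end{corollary}

\begin{proof}
Fix a small $r$ and use $\pm y/r$ as the second variable, with the sign of $\omega'(0)$. For all small $\delta$ the maps $F^q-(2\pi p,0)$ belong to one class $\mathcal T_{\rho'}$, and their trace is $2+O(\delta)$. So Theorem \ref{Tmap} applies to every fixed point. If the function $\psi$ of Lemma \ref{Lnormal} vanishes identically, we are in case (a). Otherwise it has finitely many zeros in a period and changes sign. Being periodic, it passes somewhere from positive to negative values, and we are in case (b).
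\end{proof}

\subsection{Proof of Theorem \ref{Tpend}}

Since $f$ has zero mean, there is a $T$-periodic function $P$ with $\ddot P=f$. Put $\beta=aT^2$, $\Theta(s)=2\pi Ns+P(Ts)$ and $u(s)=x(Ts)-\Theta(s)$. Equation \eqref{pend} becomes
\begin{equation}\label{ueq}
u''+\beta\sin(u+\Theta(s))=0,
\end{equation}
and the solutions with winding number $N$ become its $1$-periodic solutions. Stability and indices are unchanged. The Hamiltonian of \eqref{ueq} is periodic in $u$, so the time one map $F$ is an exact map of the cylinder.

Take complex initial data with $|\im u(0)|<1$ and $|u'(0)|<1$. As long as $|\im u|\le3$ and $|u'|\le2$, we have $|u'(s)-u'(0)|\le C\beta$ for $0\le s\le1$. The constant is absolute because $\Theta$ is real. For small $\beta$ the solution therefore exists on $[0,1]$, and $F$ is holomorphic and $C\beta$-close to the shear on this set of data. The derivative of a real $1$-periodic solution vanishes somewhere, so such a solution has $|u'|\le\beta$. Corollary \ref{Cres}, with $\omega(y)=y$ and $\rho=1$, now gives the first assertion.

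For the second, write $e^{\pm i(u+\Theta)}=e^{\pm2\pi iNs}e^{\pm i(u+P(Ts))}$ and integrate by parts. As long as $|\im u|\le3$ and $|u'|\le2+\beta$, we obtain $|u'(s)-u'(0)|\le C/|N|$, where $C$ depends on $a,T,f$ but not on $N$. So for large $|N|$ the map $F$ is $O(1/|N|)$-close to the shear, and all real $1$-periodic solutions have $u'(0)=O(1/|N|)$. Corollary \ref{Cres} applies again.\qed

\subsection{Proof of Theorem \ref{Tint}}

We use Newton's method. As Poincar\'e observed, the obstruction to integrability lies in the resonant harmonics of the perturbation. In the absence of stable orbits, Corollary \ref{Cres} shows that they are negligible at every step.

After rescaling $y$ we may assume $\omega'(0)=1$. Put
\begin{gather*}
R_s=\{y:\ |\re y|<s,\ 2|\im y|<s\},\\
D_s=\{(x,y):\ y\in R_s,\ |\im x|+2|\im y|<s\}.
\end{gather*}
Fix $s_0\in(0,1)$ such that $D_{s_0}$ lies in the given domain and $|\omega'-1|\le1/4$ on $R_{s_0}$.

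\begin{lemma}\label{Lnewton}
There are $\kappa,\delta_1>0$, depending only on $s_0$, with the following property. Let $s_0/2\le s\le s_0$, let $\omega$ be real and holomorphic with $|\omega'-1|\le1/2$ on $R_s$, and let $F$ be exact and holomorphic with $|F-F_\omega|\le\delta\le\delta_1$ on $D_s$. Suppose that $F$ has no stable periodic orbit in $\R\times(-s,s)$. Then there are an exact map $\Psi$ and a real holomorphic $\tilde\omega$ such that, on $D_{s-5\delta^\kappa}$,
\[
\|\Psi-\id\|_{C^1}+\|\tilde\omega-\omega\|_{C^1}\le\delta^{1/2},\qquad|\Psi^{-1}\circ F\circ\Psi-F_{\tilde\omega}|\le\delta^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\delta^\kappa$ and $K=\lceil\sigma^{-2}\rceil$. We write $O_*(t)$ for a quantity bounded by $C\sigma^{-d}t$, where $d$ is an absolute constant. Finitely many values of $d$ occur, and we fix $\kappa\le1/20$ with $\kappa d\le1/4$ for all of them. We also write $X_g=(g_y,-g_x)$.

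\step1 \emph{A Hamiltonian for the perturbation.}
The map $G=F_\omega^{-1}\circ F=\id+(u,v)$ is exact, and $u,v=O(\delta)$ on $D_{s-\sigma}$. Let $S$ be a real periodic primitive of $(y+v)\,d(x+u)-y\,dx$, and put $g=yu-S$. Then $dg=u\,dy-v\,dx-v\,du$. Normalizing by $g(0,0)=0$, we have
\[
g=O(\delta),\qquad G=\id+X_g+O_*(\delta^2)\qquad\text{on }D_{s-2\sigma}.
\]
The Fourier coefficients of $g$ in $x$ satisfy $|g_k(y)|\le C\delta e^{-|k|(s-2\sigma-2|\im y|)}$.

\step2 \emph{The resonant harmonics.}
Let $0<|k|\le K$. Since $\frac12|\im y|\le|\im\omega(y)|\le\frac32|\im y|$, the zeros of $e_k=e^{ik\omega}-1$ are real. They are simple and more than $4/K$ apart. Let $y_*$ be one of them, with $|y_*|\le s-3\sigma$. We claim that
\begin{equation}\label{resonant}
g_k(y_*)=O_*(\delta^2)\,e^{-|k|(s-3\sigma)}.
\end{equation}

Put $n=|k|K$, so that $n\omega(y_*)=2\pi p$ with $p\in\mathbb Z$. As long as an orbit $(x_j,y_j)$ of $F$ stays in $D_{s-\sigma}$,
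\begin{equation}\label{iter}
|y_j-y_0|\le j\delta,\qquad|x_j-x_0-j\omega(y_0)|\le Cj^2\delta.
\end{equation}
Use the variable $Y=n\omega'(y_*)(y-y_*)$, and note that $|\omega''|\le C/\sigma$ near $y_*$. By \eqref{iter}, the map $F^n-(2\pi p,0)$ is defined for $|\im x|,|Y|<s_0/16$, and there it differs from the shear by $O(\sigma)+O_*(\delta)$. It has no stable fixed point there. By Corollary \ref{Cres} it has a curve of fixed points $y=\varphi(x)$.

By \eqref{iter} and Rouch\'e's theorem, for $|\im x_0|<s-3\sigma$ the equation $x_n=x_0+2\pi p$ has exactly one solution $y_0$ with $|y_0-y_*|<\sigma/4n$, and $y_0=y_*+O_*(\delta)$. This extends $\varphi$ holomorphically, and the identity $y_n=y_0$ on the graph of $\varphi$ persists. Thus, for $|\im x_0|<s-3\sigma$,
\[
0=\sum_{j=0}^{n-1}v(x_j,y_j)=-\sum_{j=0}^{n-1}g_x\big(x_0+j\omega(y_*),y_*\big)+O_*(\delta^2).
\]
The $k$-th Fourier coefficient of the last sum is $ikn\,g_k(y_*)$, and \eqref{resonant} follows.

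\step3 \emph{The change of variables.}
Summing over the $O(K)$ zeros $y_*$ of Step 2, put
\[
\pi_k(y)=\sum_{y_*}\frac{g_k(y_*)}{e_k'(y_*)(y-y_*)},\qquad\chi_k=\frac{g_k}{e_k}-\pi_k .
\]
Then $\chi_k$ is holomorphic on $R_{s-3\sigma}$. With $w_k(y)=e^{-|k|(s-3\sigma-2|\im y|)}$ we have
\[
|\chi_k|+|e^{ik\omega}\chi_k|=O_*(\delta)\,w_k,\qquad e_k\pi_k=O_*(\delta^2)\,w_k\qquad\text{on }R_{s-4\sigma}.
\]
Indeed, at distance at least $1/K$ from the zeros of $e_k$ this follows from \eqref{resonant} and from the inequalities $|e_k|\ge cK^{-1}\max(1,|e^{ik\omega}|)$ and $|e^{ik\omega}|\le e^{2|k\im y|}$. On the remaining discs $w_k$ varies by a bounded factor, and the maximum principle applies.

Let $\chi=\sum_{0<|k|\le K}\chi_k(y)e^{ikx}$, which is real. On $D_{s-4\sigma}$ both $\chi$ and $\chi\circ F_\omega$ are $O_*(\delta)$, and the harmonics of $g$ with $|k|>K$ add up to at most $\delta^2$. Hence
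\[
\chi\circ F_\omega-\chi=g-g_0+O_*(\delta^2).
\]
Let $\Psi$ and $\Psi_1$ be the time one maps of the Hamiltonians $\chi$ and $\chi\circ F_\omega$. Then $\Psi^{-1}\circ F_\omega=F_\omega\circ\Psi_1^{-1}$, and on $D_{s-5\sigma}$
\[
\Psi^{-1}\circ F\circ\Psi=F_\omega\circ\Psi_1^{-1}\circ G\circ\Psi=F_\omega\circ\big(\id+X_{g_0}+O_*(\delta^2)\big).
\]
The lemma follows with $\tilde\omega=\omega+g_0'$.
\end{proof}

The new map $\Psi^{-1}\circ F\circ\Psi$ is exact and has no stable periodic orbit in its annulus. So the lemma can be applied repeatedly, with $\delta^{(0)}=\delta$ and $\delta^{(j+1)}=(\delta^{(j)})^{3/2}$. If $\delta$ is small, the total loss in $s$ is less than $s_0/2$ and the total change of $\omega'$ is less than $1/4$. The compositions of the changes of variables converge uniformly on $D_{s_0/2}$, and the frequency maps converge on $R_{s_0/2}$. The limits satisfy the conclusion of Theorem \ref{Tint} with $r=s_0/2$.\qed

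\section{The smooth case and the local case}

We close with two examples which explain the hypotheses. Let $n$ be a large integer, $\eps=2\pi/n$ and $\zeta=\eps x-iy$.

\begin{remark}
Corollary \ref{Cres} fails for perturbations which are small in $C^\infty$.
\end{remark}

Indeed, let $W$ be a smooth periodic function with exactly two critical points, both non-degenerate, and with $W=x^2/2$ near $0$. Near the origin, the time one map of $y^2/2+\eps^2W(x)$ rotates $\zeta$ by $2\pi/n$. Compose it with the time one map of $\lambda\re\zeta^n$, cut off outside a small neighbourhood of the origin. For large $n$ and small $\lambda\ne0$ the result is exact, is $C^\infty$-close to the shear, and has exactly two fixed points. One is hyperbolic. Near the other the two factors commute, so the $n$-th iterate is the time $n$ map of $\lambda\re\zeta^n$. This flow has an outgoing invariant ray, and so both points are unstable.

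\begin{remark}
Theorem \ref{Tmap} has no local version.
\end{remark}

Indeed, make the same construction with $W=x^2/2$ and no cut-off. It gives holomorphic area preserving maps of a fixed bidisc, arbitrarily close to the shear, with an unstable elliptic point of rotation angle $2\pi/n$. In the proof of Theorem \ref{Tmap} this is excluded by the second zero of $\psi$, which the periodicity provides.

\end{document}
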